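# A short proof of local uniformization after a finite extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knaf and Kuhlmann proved that every place of a function field admits local uniformization in a finite extension, which can be chosen Galois or inside a prescribed separably tame extension. Their proof rests on two deep results, the generalized stability theorem and henselian rationality. We give a short proof of their theorem and of its relative version, assuming neither result. A dimension count produces plane models with reduced special fibre. Quantifier elimination for algebraically closed valued fields then moves the centre of an immediate valuation to a smooth point. The argument is the same in every rank and characteristic.

## 1. Introduction

We work inside an algebraically closed field with a valuation $v$ of arbitrary rank. For a subfield $K$ we write $O_K$, $\mathfrak m_K$, $vK$, $Kv$ for its valuation ring, maximal ideal, value group and residue field. We write $K^a$, $K^s$, $K^h$ for its algebraic closure, separable closure and henselization. A bar denotes reduction.

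An extension $F/K$ is *immediate* if $vF=vK$ and $Fv=Kv$. A *function field* is a finitely generated extension. If $v$ is trivial on $K$, a function field $F/K$ is *Abhyankar* if $\operatorname{trdeg}F/K=\dim(vF\otimes\mathbb Q)+\operatorname{trdeg}Fv/K$.

The *ramification group* of a Galois extension consists of the automorphisms $\sigma$ with $v(\sigma a-a)>va$ for all $a\neq0$. A field $T$ is *separably tame* if it is henselian and the ramification group of $T^s/T$ is trivial. Separably closed fields are examples.

A *chart of $F$ over a ring $S$* is a smooth $S$-algebra $B$ with $S\subset B\subset O_F$ and $\operatorname{Frac}B=F$. For any subring $B\subset O_F$, we write $B_v$ for its localization at the centre $B\cap\mathfrak m_F$.

We prove the following two theorems, which are Theorems 1.1 and 1.2 of [KK09].

**Theorem A.** *Let $E/K$ be a separable function field with $vE/vK$ torsion and $Ev/Kv$ algebraic. Let $Z\subset O_E\setminus\{0\}$ be finite, and let $T$ be separably tame with $E\subset T\subset E^s$. Then there are finite extensions $\mathcal K/K$ and $\mathcal E/E$ with $\mathcal K\subset\mathcal E\subset T$, and a chart $B$ of $\mathcal E$ over $O_{\mathcal K}$, such that $Z\subset B_v^\times\cdot O_{\mathcal K}$.*

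*Given an intermediate field $E_0$ with $E/E_0$ separable of transcendence degree one, one can take $\mathcal E=E\mathcal E_0$ with $\mathcal E_0\subset T$ finite over $E_0$. If $T=E^s$, one can take $\mathcal K/K$, $\mathcal E/E$ and $\mathcal E_0/E_0$ Galois.*

**Theorem B.** *Let $F/K$ be a function field with $v$ trivial on $K$. Let $Z\subset O_F\setminus\{0\}$ be finite, and let $T$ be separably tame with $F\subset T\subset F^s$.*

1. *After a finite purely inseparable extension of constants, there is an intermediate field $F_0$ such that $F_0/K$ is Abhyankar, $F/F_0$ is separable, $vF/vF_0$ is torsion and $Fv/F_0v$ is algebraic.*
2. *For any such $F_0$ there are a finite purely inseparable extension $\mathcal K/K$, finite extensions $\mathcal F_0/F_0\mathcal K$ and $\mathcal F/F\mathcal K$ with $\mathcal F_0\subset\mathcal F\subset T\mathcal K$, a chart $B_0$ of $\mathcal F_0$ over $\mathcal K$, and a chart $B$ of $\mathcal F$ over $B_0$, such that*
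$$\dim B_v\ \ge\ \dim (B_0)_v=\dim(vF\otimes\mathbb Q)$$
*and all elements of $Z$ are units times monomials in one regular system of parameters of $B_v$. If $T=F^s$, one can take $\mathcal F/F\mathcal K$ and $\mathcal F_0/F_0\mathcal K$ Galois.*

The fields $T\mathcal K$ are exactly the separably tame fields between $F\mathcal K$ and $(F\mathcal K)^s$, which are the fields used in [KK09]. In characteristic $p$ one can choose $T$ with $vT/vF$ a $p$-group and $Tv/Fv$ purely inseparable [KPR]. Then $v\mathcal F/vF$ is a $p$-group and $\mathcal Fv/Fv$ is purely inseparable. In characteristic $0$ one can take $T=F^h$. This gives Corollary 1.3 of [KK09]. We do not treat the companion results 1.4–1.6 of that paper.

### Previous proofs

Zariski [Za] proved local uniformization in characteristic $0$. De Jong's alterations [dJ] give it after some finite extension, and Temkin [Te13] gives it after a purely inseparable one. Neither statement places the extension inside a prescribed $T$.

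The proof of Theorems A and B in [KK09] imports three results:

* the generalized stability theorem [Ku10];
* uniformization of Abhyankar places [KK05];
* henselian rationality [Ku19], which in turn uses [KV].

Kuhlmann proves the first and third by reducing to rank one and to cyclic extensions of degree $p$. He then computes Artin–Schreier and Kummer normal forms. Analytic counterparts are in [Te10, §6].

More recently, stability was reproved in [DHLY, Appendix A] using Hrushovski–Loeser stable completions. Ducros and Loeser [DL] then reproved tame henselian rationality. They use the stability theorem, stable completions, a theory of Nash functions, a triangulation theorem for curves that implies semistable reduction, and tame descent for discs.

### What is new

The theorems are known, and our contribution is the proof. Its main step is Proposition 5, which obtains a smooth plane model directly from generic smoothness and one application of quantifier elimination. Proposition 3 proves both required cases of stability by a single Hilbert polynomial count. Descent to tame fields then needs only the trace of one function.

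We use no reduction to rank one, no analysis of extensions of degree $p$, no analytic spaces or stable completions, and no form of semistable reduction. No result of the papers just discussed is assumed.

Several ideas are borrowed. Combining generic smoothness with definability is also the principle behind [DL]. Comparing Riemann–Roch spaces with their reductions is classical (see [GMP]), as are orthogonal bases over maximal fields (see [Ba]). Traces are used for tame descent in [KV]. The final assembly in §§6–7 follows the plan of [KK09] and [KK05].

## 2. Standard facts

Besides basic commutative algebra, we use the following facts. For (V1) and (V2) see [En].

**(V1)** Let $F/M$ be finite, and let $v_j$ be the extensions of $v|_M$ to $F$, with ramification indices $e_j$, residue degrees $f_j$ and henselizations $F_j^h$. Then $F\otimes_MM^h=\prod F_j^h$ and $[F_j^h:M^h]\ge e_jf_j$. The integral closure of $O_M$ in $F$ maps onto $\prod Fv_j$. Its localization at the centre of $v_j$ is the valuation ring of $v_j$.

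**(V2)** $K^h$ is the fixed field of the automorphisms of $K^s/K$ preserving $v$. The ramification group of $K^s/K$ maps onto that of each Galois subextension.

**(V3)** If $v$ is nontrivial on $K$, then $K^s$ is dense in $K^a$. Indeed, a root of $Y^{p^r}-c$ is approximated by the roots of $Y^{p^r}-\epsilon Y-c$ as $\epsilon\to0$.

**(V4)** Call a coset of an $O_K$-submodule of $K$ a *ball*. Call $K$ *spherically complete* if every chain of balls has nonempty intersection. Every valued field has a maximal immediate extension, and this is spherically complete [Ka]. A maximal immediate extension of an algebraically closed field is algebraically closed. Trivially valued fields are spherically complete.

**(QE)** The theory of nontrivially valued algebraically closed fields eliminates quantifiers in the language of rings with the relation $vx\le vy$ ([Ro]; see [HHM, Theorem 2.1.1]).

**(S)** A smooth algebra over a normal ring is normal. A smooth $S$-algebra is locally of the form $S[X_1,\dots,X_m]/(g_1,\dots,g_r)$ with $\det(\partial g_i/\partial X_j)_{i,j\le r}$ invertible [St, Tags 033C, 00TA].

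We record two routine consequences.

**Lemma 1.** *Let $F/M$ be finite, with $Fv/Mv$ separable of degree $[F^h:M^h]$. Then $O_F=B_v$ for a chart $B$ of $F$ over $O_M$.*

*Proof.* By (V1), choose $\eta\in F$ integral over $O_M$ whose residue at $v$ is a nonzero primitive element of $Fv/Mv$, and whose other residues are $0$. Again by (V1), its characteristic polynomial $\chi(Y)$ reduces to the minimal polynomial of $\bar\eta$ times a power of $Y$. Hence $v\chi'(\eta)=0$.

It follows that $\chi$ is the minimal polynomial of $\eta$, and that $B=O_M[\eta,1/\chi'(\eta)]$ is a chart of $F$. Being normal, $B$ contains the integral closure of $O_M$. Thus $B_v=O_F$. ∎

**Lemma 2 (change of base).** *Let $B$ be a chart over $S$, and let $Z\subset B_v$ be finite. There are a finite tuple $\xi$ in $B_v$, with $S[\xi]$ a localization of $B$, and a finite set $C\subset S$ with the following property. Let $S'\supset C$ be a normal domain on which $v\ge0$, with $(\operatorname{Frac}S')^a=(\operatorname{Frac}S)^a$. Then $S'[\xi]$ is smooth over $S'$ and contains $Z$.*

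*Proof.* After inverting an element of value $0$, we have $Z\subset B=S[\xi]=S[X]/(g_1,\dots,g_r)$ as in (S). Let $\Delta$ be the Jacobian determinant. Let $C$ contain the coefficients of the $g_i$, of an identity $1=h\Delta+\sum h_ig_i$, and of polynomials in $\xi$ representing the elements of $Z$.

Then $S'[X]/(g)$ is smooth over $S'$ of relative dimension $m-r$. It is normal and embeds in its noetherian generic fibre, so it is a finite product of domains. The map $X\mapsto\xi$ sends one factor onto $S'[\xi]$. Both domains have transcendence degree $m-r$ over $S'$, so this surjection is an isomorphism. ∎

## 3. A dimension count

**Proposition 3.** *Let $K$ be spherically complete. Let $M=K(x_1,\dots,x_d)$ be a rational function field on which $v(\sum c_\alpha x^\alpha)=\min v(c_\alpha x^\alpha)$. Then every finite extension $F/M$ satisfies $[F:M]=\sum e_jf_j$. Consequently $[F_j^h:M^h]=e_jf_j$ for each $j$.*

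*Proof.* By (V1), it suffices to show $[F:M]\le\sum e_jf_j$.

*The spaces to be counted.* Let $x_0$ be a new variable and put $P=K[x_0,x_0x_1,\dots,x_0x_d]$. Let $V_N(F)$ be the $K$-space of $f\in F$ for which $fx_0^N$ is integral over $P$. Equivalently, $f$ satisfies an equation
$$f^m+a_1f^{m-1}+\dots+a_m=0,\qquad a_i\in K[x_1,\dots,x_d],\quad \deg a_i\le iN. \tag{1}$$
Since $P$ is normal, we may take (1) to be the minimal equation of $f$ over $M$.

By Noether's finiteness theorem for integral closures, $\bigoplus_{N\ge0}V_N(F)x_0^N$ is a finite graded $P$-module. It spans $F(x_0)$ over $\operatorname{Frac}P$, so its rank is $[F:M]$. Hence
$$\dim_KV_N(F)\sim[F:M]\,N^d/d!\qquad(N\to\infty). \tag{2}$$

*Orthogonal bases.* Put $w=\min_jv_j$, with values in $vM\otimes\mathbb Q$. We claim that $V_N(F)$ has a basis $(b_i)$ with $w(\sum c_ib_i)=\min w(c_ib_i)$ for all $c_i\in K$.

Suppose a subspace $W$ has such a basis and $f\notin W$. For $g\in W$, the sets
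$$\{h\in W: w(f-h)\ge w(f-g)\}=\{h\in W:w(h-g)\ge w(f-g)\}$$
form a chain. In coordinates they are products of balls, so they have a common point $h$. This point maximizes $w(f-h)$. Adjoining $f-h$ to the basis therefore preserves orthogonality, and the claim follows by induction.

*Reduction.* For a valued field $L$, let $\widetilde L$ be the fraction field of the graded domain
$$\operatorname{gr}L=\bigoplus_\gamma\{v\ge\gamma\}/\{v>\gamma\}.$$
By hypothesis, $\widetilde M$ is the rational function field over $\widetilde K$ in the initial forms of the $x_i$. The ring $\operatorname{gr}(F,v_j)$ is free of rank $e_jf_j$ over $\operatorname{gr}M$. So its fraction field $\widetilde F_j$ has degree $e_jf_j$ over $\widetilde M$.

For $0\ne f\in V_N(F)$, let $f^{(j)}$ be its class in degree $w(f)$ of $\operatorname{gr}(F,v_j)$. All conjugates of $f$ over $M$ have value at least $w(f)$, so its minimal equation (1) has $va_i\ge i\,w(f)$. Taking the class of (1) in degree $m\,w(f)$ shows that $f^{(j)}\in V_N(\widetilde F_j)$, where this space is formed over $\widetilde K$.

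By orthogonality, the tuples $(b_i^{(j)})_j$ satisfy no nontrivial homogeneous linear relation over $\operatorname{gr}K$. They are therefore linearly independent over $\widetilde K$, and
$$\dim_KV_N(F)\le\sum_j\dim_{\widetilde K}V_N(\widetilde F_j).$$
Now apply (2) to both sides. ∎

**Corollary 4.** *Let $L$ be algebraically closed and spherically complete, with residue field $k$. Let $F$ be a finite extension of a rational function field $L(z)$. Then $F/L(z)$ has a primitive element with minimal polynomial $G(z,Y)$, where $G\in O_L[U,Y]$ and the plane curve $\bar G=0$ has only finitely many singular points.*

Here a singular point is a common zero of $\bar G$ and its two partial derivatives.

*Proof.* Give $L(z)$ the Gauss valuation $v(\sum c_iz^i)=\min vc_i$. As $vL$ is divisible, Proposition 3 gives $\sum f_j=[F:L(z)]$.

Each extension $Fv_j/k(\bar z)$ is simple. Indeed, it is generated by its maximal separable subextension and one separating element of $Fv_j/k$, so the primitive element theorem applies. Choose generators $\eta_j$. After adding constants from the infinite field $k$, we may assume that their minimal polynomials are distinct.

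By (V1), lift $(\eta_j)$ to an element $y\in F$ integral over $O_{L(z)}$. Let $g$ be its minimal polynomial. Then $\bar g$ is divisible by the product of the minimal polynomials of the $\eta_j$, which has degree $[F:L(z)]$. So $y$ is primitive and $\bar g$ is squarefree.

The coefficients of $g$ have a common denominator $q\in O_L[z]$ with $\bar q\ne0$. The minimal polynomial of $qy$ is then $G(z,Y)$ with $G\in O_L[U,Y]$ and $\bar G$ squarefree. A reduced curve over the algebraically closed field $k$ has only finitely many singular points. ∎

## 4. A smooth plane model

Consider a curve mapping to the $x$-line. Corollary 4 says that, over any closed disc, some plane model is smooth above all but finitely many residue classes. We apply this to a disc about $x$ whose radius is too small to be seen from $K$. Its residue classes cannot be distinguished over $K$, so the class of $x$ itself must be good.

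**Proposition 5.** *Let $K$ be algebraically closed, and let $F/K$ be an immediate function field of transcendence degree one with separating element $x$. Put $\Lambda=\{v(x-a):a\in K\}$. For every sufficiently large $\lambda\in\Lambda$ there are $a,b\in K$ and $y\in O_F$ such that, with $z=(x-a)/b$:*

* *$v(x-a)>vb=\lambda$ and $F=K(z,y)$;*
* *the minimal polynomial of $y$ over $K(z)$ is $G(z,Y)$, with $G\in O_K[U,Y]$;*
* *one of the partial derivatives $G_U(z,y)$, $G_Y(z,y)$ has value $0$.*

*Proof.* Since $F/K$ is immediate, $v$ is nontrivial on $K$, and $\Lambda$ is a subset of $vK$ with no largest element.

*Step 1: a definable condition.* Let $n=[F:K(x)]$. Write $F=K(x)[\Theta]/(H(x,\Theta))$, with $H\in K[X,\Theta]$ irreducible and monic in $\Theta$. For any algebraically closed valued field $L\supset K$, the ring $F_L=L(X)[\Theta]/(H)$ is a field. Here $X$ is an indeterminate over $L$.

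Call $(a,b)\in L\times L^\times$ *$N$-good* if there are polynomials $A\in L[X,\Theta]$, $0\neq Q\in L[X]$ and $G\in O_L[U,Y]$, all of degree at most $N$, such that:

(i) $A/Q$ generates $F_L$ over $L(X)$, with minimal polynomial $G((X-a)/b,Y)$;

(ii) the curve $\bar G=0$ has no singular point on the line $U=0$.

For fixed $N$, this is a first-order condition on $(a,b)$ with parameters in $K$. Indeed, we quantify over finitely many coefficients. Condition (i) says that $G$ is monic of degree $n$ in $Y$, that an identity holds modulo $H$, and that the determinant of $1,A,\dots,A^{n-1}$ in the basis $(\Theta^i)_{i<n}$ is nonzero. Condition (ii) says that no $c\in O_L$ puts all of $G(0,c)$, $G_U(0,c)$, $G_Y(0,c)$ in $\mathfrak m_L$.

By (QE), there is a finite set $\Phi_N$ of polynomials in two variables over $K$, including $0$, such that $N$-goodness depends only on the order relations among the values $v\phi(a,b)$ for $\phi\in\Phi_N$. In particular, it does not depend on $L$.

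*Step 2: a good pair in a larger field.* Order the group $vK\oplus\mathbb Z\beta$ by declaring
$$\delta+i\beta>0\iff\delta+i\lambda>0\ \text{ for all sufficiently large }\lambda\in\Lambda.$$
Since $\Lambda$ has no largest element, this is a total order and $\beta>\Lambda$. Adjoin an indeterminate $\pi$ to $F$, and set $v(\sum h_i\pi^i)=\min(vh_i+i\beta)$. By (V4), there is an algebraically closed, spherically complete extension $L$ of $F(\pi)$. Note that $x$ is now a constant of $F_L$.

Apply Corollary 4 to $F_L$ and the variable $(X-x)/\pi$, obtaining a polynomial $G$. As $Kv$ is infinite, there is $c\in O_K$ such that $\bar G=0$ has no singular point on the line $U=\bar c$. The polynomial $G(U+c,Y)$ shows that $(x+c\pi,\pi)$ is $N$-good for some $N$. Fix this $N$.

*Step 3: return to $K$.* Since $\beta>\Lambda$, we have $v(x+c\pi-a)=v(x-a)$ for all $a\in K$. Factoring into linear factors gives $vh(x+c\pi)=vh(x)\in vK$ for all nonzero $h\in K[X]$. So for $\phi=\sum\phi_i(X)Y^i\in\Phi_N$ we have
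$$v\phi(x+c\pi,\pi)=\min_i\,(v\phi_i(x)+i\beta),$$
because the finite terms on the right are distinct.

Take $\lambda\in\Lambda$ so large that replacing $\beta$ by $\lambda$ preserves all order relations among the finitely many terms $v\phi_i(x)+i\beta$, for all $\phi$ and $i$. Choose $b\in K$ with $vb=\lambda$. For the same reason,
$$v\phi(x,b)=\min_i\,(v\phi_i(x)+i\lambda).$$
Thus the values $v\phi(x,b)$ are ordered in the same way as the values $v\phi(x+c\pi,\pi)$. Hence $(x,b)$ is $N$-good.

Choose $a\in K$ with $v(x-a)>\lambda$. Replacing $x$ by $a$ translates the variable $U$ by an element of $\mathfrak m_L$, which does not change $\bar G$. So $(a,b)$ is $N$-good in $L$, and therefore in $K$.

Identify $F_K$ with $F$ by $X\mapsto x$. Take $A,Q,G$ over $K$ as in (i) and (ii), and put $y=A/Q$. Then $vz>0$, and $y$ is integral over $O_K[z]$. So $(z,y)$ reduces to a point of $\bar G=0$ on the line $U=0$, and this point is nonsingular. ∎

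## 5. Curves over separably tame fields

Throughout this section $K\subset T$ are fields such that

$(*)$ $v$ is nontrivial on $K$, $T$ is henselian, $T\cap K^s=K$, and $T^a/K^a$ is immediate.

The group $\mathcal G=\operatorname{Aut}(T^a/T)$ then preserves $v$ and maps onto $\operatorname{Aut}(K^a/K)$. By immediacy and (V3),
$$\text{for each } 0\ne f\in T^a \text{ there is } a\in K^s \text{ with } v(f-a)>vf. \tag{3}$$

The next lemma is a case of a result in [KK09], where the argument is credited to Pop.

**Lemma 6.** *If $T$ is separably tame, so is $K$.*

*Proof.* Every automorphism of $K^s/K$ lifts to $\mathcal G$ and so preserves $v$. Thus $K$ is henselian. If $\sigma\in\mathcal G$ restricts to an element of the ramification group of $K^s/K$, then (3) gives $v(\sigma f-f)>vf$ for all $f\ne0$. Hence $\sigma=1$. ∎

**Lemma 7.** *Suppose $K$ is separably tame.*

(a) *Every finite Galois extension $L/K$ contains an element $u$ with $vu=0$ and $\operatorname{Tr}_{L/K}u=1$.*

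(b) *For $t\in T$ and $\alpha\in K^a$ with $t\neq\alpha$, there is $a\in K$ with $v(t-a)>v(t-\alpha)$. In particular, taking $\alpha=0$, the extension $T/K$ is immediate.*

*Proof.* (a) By (V2), the characters $a\mapsto\overline{\sigma a/a}$ of $L^\times$, for $\sigma\in\operatorname{Gal}(L/K)$, are distinct. By independence of characters, their sum is nonzero at some $a$. This means $v\operatorname{Tr}a=va$. Take $u=a/\operatorname{Tr}a$.

(b) By immediacy of $T^a/K^a$ and (V3), some $\alpha'$ in a finite Galois extension $L/K$ satisfies $v(t-\alpha')>v(t-\alpha)$. Put $a=\operatorname{Tr}(u\alpha')$ with $u$ as in (a). Then $t-a=\sum_\sigma\sigma(u)(t-\sigma\alpha')$. Lifting $\sigma$ to $\mathcal G$ shows that every summand has value $v(t-\alpha')$. ∎

We also need an elementary formula. Let $h\ne0$ be a polynomial over $K^a$ with roots $\alpha_i$. Suppose $a,b\in K^a$ satisfy $v(t-a)\ge vb>v(t-\alpha_i)$ for all $i$, and put $\tau=(t-a)/b$. Then
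$$h(t)=h(a)\prod_i\Big(1+\frac{b}{a-\alpha_i}\,\tau\Big)\ \in\ h(a)\,\big(1+\mathfrak m_{K^a}[\tau]\big). \tag{4}$$

**Proposition 8.** *Suppose $K$ is separably tame. Let $F\subset T$ be a separable function field of transcendence degree one over $K$. Then $F\subset K(t)^h$ for some $t\in F$, and every finite subset of $O_F$ lies in a chart of $F$ over $O_K$.*

*Proof.* Write $F=K(x,\theta)$, with $x$ separating and $\theta$ integral over $K[x]$. Let $0\ne D\in K[x]$ be the discriminant of the minimal polynomial of $\theta$. Put $O=O_{K^a}$, and write $f'=df/dx$ for $f\in FK^a$. This derivation commutes with $\mathcal G$.

*Step 1: an invariant local ring.* Apply Proposition 5 to $FK^a/K^a$, taking $\lambda>v(x-\alpha)$ for all roots $\alpha$ of $D$. Put $R=O[z,y]_v$. Since $O[z,y]=O[U,Y]/(G)$, the Jacobian criterion shows that $R$ is a localization of a smooth $O$-algebra. Moreover, $\Omega_{R/O}$ is freely generated by $dz$ or by $dy$.

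Call $s\in R$ a *coordinate* if $ds$ generates $\Omega_{R/O}$. If $s$ is a coordinate and $f\in R$, then $df=(f'/s')\,ds$. So $f$ is a coordinate exactly when $vf'=vs'$.

The ring $R$ is normal and $y$ is integral over $O[z]$. Hence $R=A_v$, where $A$ is the integral closure of $O[z]$ in $FK^a$. For $\sigma\in\mathcal G$ we have $\sigma z=(b/\sigma b)z+c$ with $c\in K^a$. Here $b/\sigma b$ is a unit of $O$, and $c\in O$ because $v\sigma z=vz>0$. So $\mathcal G$ preserves $O[z]$, and therefore preserves $R$.

*Step 2: a coordinate defined over $K^s$.* Let $s\in\{z,y\}$ be a coordinate. It is integral over $K^a[x]$, so it lies in $D^{-1}K^a[x,\theta]$. Write $s=\sum c_if_i$ with $c_i\in K^a$ and $f_i\in D^{-1}K[x,\theta]\subset F$.

The normal ring $R\otimes_OK^a$ contains $x$, hence $\theta$. It contains $D^{-1}$ by (4). Thus each $f_i$ has a nonzero constant multiple in $R$. A sufficiently small change of the $c_i$ therefore changes $s$ by an element of $\mathfrak m_{K^a}R$, and leaves it a coordinate. By (V3), we may assume that all $c_i$ lie in $K^s$.

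*Step 3: averaging.* By (3), choose $e\in K^s$ with $v(s'/e-1)>0$. Let $L/K$ be a finite Galois extension containing $e$ and the $c_i$, and take $u$ as in Lemma 7(a). Let $\sigma$ run through lifts to $\mathcal G$ of the elements of $\operatorname{Gal}(L/K)$. Put
$$t=\sum_\sigma\sigma(us/e)=\sum_i\operatorname{Tr}_{L/K}(uc_i/e)\,f_i\ \in F.$$
By Step 1, $et=\sum\sigma(u)(e/\sigma e)\,\sigma(s)$ lies in $R$. Also $t'=\sum\sigma(u)\,\sigma(s'/e)$ has residue $1$. Hence $v((et)')=ve=vs'$, and $et$ is a coordinate. Since $t'\neq0$, the extension $F/K(t)$ is finite and separable.

*Step 4: $F\subset K(t)^h$.* First let $\sigma$ be an automorphism of $F^a$ that preserves $v$ and fixes $K^a(t)$. It acts trivially on the residue field, so
$$\delta=\min\{v(\sigma z-z),\,v(\sigma y-y)\}>0.$$
Also $v(\sigma f-f)\ge\delta$ for all $f\in R$. Suppose $\delta$ is finite. Since $2\delta>\delta$, the map $f\mapsto\sigma f-f$ is then a nonzero $O$-derivation from $R$ to $\{v\ge\delta\}/\{v>\delta\}$. It kills the coordinate $et$, which is impossible. So $\sigma$ fixes $z$ and $y$, and hence $F$.

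Now let $\sigma$ be any automorphism of $F^a/K(t)$ preserving $v$. Choose $\sigma_0\in\mathcal G$ that agrees with $\sigma$ on $K^a$. Both $\sigma_0$ and $\sigma_0^{-1}\sigma$ fix $F$, so $\sigma$ does too. By (V2), $F\subset K(t)^h$.

*Step 5: charts.* Let $Z\subset O_F$ be finite. Lemmas 1 and 2, applied to $F/K(t)$, give a tuple $\xi$ and a finite set $C\subset O_{K(t)}$.

By Lemma 7(b), choose $a,b\in K$ with $vb=v(t-a)>v(t-\alpha)$ for all zeros and poles $\alpha\in K^a$ of the nonzero elements of $C$. Put $\tau=(t-a)/b$. By (4), every element of $C$ is a constant times a unit of $O_K[\tau]_v$, and the constant must lie in $O_K$. So $C\subset S'=O_K[\tau,1/q]$ for some $q\in O_K[\tau]$ of value $0$. Then $S'[\xi]$ is the required chart. ∎

*Remark.* Let $F/K$ be a separable immediate function field of transcendence degree one over a separably tame field. Then $T=F^h$ satisfies $(*)$, because tame extensions have no defect. So Proposition 8 contains Kuhlmann's henselian rationality theorem for curves.

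## 6. Proof of Theorem A

The hypotheses of Theorem A imply that $T^a/K^a$ is immediate. We prove the following statement by induction on $n=\operatorname{trdeg}E/K$.

**Claim.** *Let $K\subset E\subset T$, with $E/K$ a separable function field, $T$ separably tame and $T^a/K^a$ immediate. Put $K'=T\cap K^s$, and let $Z\subset O_{EK'}$ be finite. Then there are finite separable extensions $\mathcal K/K$ and $\mathcal E/E$ with $Z\cap K'\subset\mathcal K\subset\mathcal E\subset T$, and a chart of $\mathcal E$ over $O_{\mathcal K}$ containing $Z$.*

*For $E_0$ as in Theorem A, one can take $\mathcal E=E\mathcal E_0$ with $\mathcal E_0/E_0$ finite separable. If $T$ is separably closed, all three extensions can be taken Galois.*

*Proof.* If $n=0$, take $\mathcal K=\mathcal E=E(Z)$, or its Galois closure over $K$ if $T$ is separably closed.

Let $n\ge1$, so that $v$ is nontrivial on $K$. If $E_0$ is not given, choose it using a separating transcendence basis. Enlarge $Z$ to contain generators of $E/K$.

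The field $E_0'=T\cap E_0^s$ contains $K'$, and is separably tame by Lemma 6. Proposition 8 gives a chart of $EE_0'$ over $O_{E_0'}$ containing $Z$. Take $\xi$ and $C\subset O_{E_0'}$ from Lemma 2, and add $Z\cap K'$ to $C$. Choose a finite extension $L/E_0$ inside $E_0'$ such that $L$ contains $C$ and $EL$ contains $\xi$. If $T$ is separably closed, take $L/E_0$ Galois.

Apply the induction hypothesis to $L/K$ and $C$. It gives $\mathcal K$, a finite separable extension $\mathcal E_0/L$ inside $T$, and a chart $B_0\supset C$ of $\mathcal E_0$ over $O_{\mathcal K}$. By Lemma 2, $B_0[\xi]$ is smooth over $B_0$ and contains $Z$. It is therefore a chart of $\mathcal E=E\mathcal E_0$ over $O_{\mathcal K}$.

Suppose $T$ is separably closed. It remains to arrange that $\mathcal E_0/E_0$ is Galois. If $n=1$, then $\mathcal E_0=\mathcal K$ is Galois over $K$. If $n\ge2$, choose $K\subset E_1\subset E_0$ with $E_0/E_1$ separable of transcendence degree one. The induction hypothesis lets us take $\mathcal E_0=L\mathcal E_1$ with $\mathcal E_1/E_1$ Galois. This compositum is Galois over $E_0$. ∎

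Theorem A is trivial for $n=0$. For $n\ge1$, the extension $T/K'$ is immediate by Lemmas 6 and 7(b). Write each $z\in Z$ as $u_zc_z$, with $c_z\in O_{K'}$ and $vu_z=0$. Apply the Claim to the set of all $u_z$ and $c_z$. For the resulting chart $B$ we have $u_z\in B_v^\times$ and $c_z\in O_{\mathcal K}$. This proves Theorem A. ∎

## 7. Proof of Theorem B

**Proposition 9.** *Let $F/K$ be an Abhyankar function field, with $v$ trivial on $K$, and let $W\subset O_F\setminus\{0\}$ be finite. There are a finite purely inseparable extension $\mathcal K/K$ and a chart $B\supset W$ of $F\mathcal K$ over $\mathcal K$ such that $\dim B_v=\dim(vF\otimes\mathbb Q)$, and all elements of $W$ are units times monomials in one regular system of parameters of $B_v$.*

*Proof.* Enlarge $W$ to contain generators of $F/K$. Let $K_\infty$ be the perfect closure of $K$, and put $F_\infty=FK_\infty$. The Abhyankar condition and (V1) show that the group $vF_\infty$ and the extension $F_\infty v/K_\infty$ are finitely generated.

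Choose $x=(x_1,\dots,x_\rho)$ in $F_\infty$ whose values are positive and form a basis of $vF_\infty$. Choose a tuple $y$ whose residues form a separating transcendence basis of $F_\infty v/K_\infty$. Then $F_\infty$ is finite over $M=K_\infty(x,y)$, with the same value group and a separable residue extension. Proposition 3 applies to $M$. So Lemma 1 applies to $F_\infty/M$.

Write each $w\in W$ as $u_wx^{\alpha_w}$, with $vu_w=0$ and $\alpha_w\in\mathbb Z^\rho$. Lemma 2, applied to the set of all $u_w$, gives $\xi$ and $C\subset O_M$. Choose a finite extension $\mathcal K/K$ inside $K_\infty$ such that $F\mathcal K$ contains $x,y,\xi$ and $\mathcal K(x,y)$ contains $C$.

Write the elements of $C$ as fractions $p_i/q$ with $p_i,q\in\mathcal K[y][x^{\pm1}]$ and $vq=0$. The Laurent monomials in $x$ that occur in $p_i$ and $q$ have nonnegative value, and so do the $x^{\alpha_w}$.

We make all their exponents nonnegative by Perron transformations, as in [Za]. Such a transformation replaces $x_j$ by $x_j/x_i$, where $vx_j>vx_i$. It replaces the exponent $n_i$ of a monomial by $n_i+n_j$ and leaves the other exponents unchanged. Monomials with nonnegative exponents remain so, and we may therefore treat one monomial at a time.

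If its exponents have both signs, use two indices carrying the largest and the smallest exponent. One of these exponents is replaced by a number strictly between them. So either $\max n_i-\min n_i$ decreases, or it is unchanged and fewer exponents are extreme. Eventually the exponents no longer have both signs. They are then nonnegative, because the value of the monomial is.

Now $C\subset S'=\mathcal K[x,y,1/q]$, and the centre of $v$ on $S'$ is generated by $x_1,\dots,x_\rho$. The ring $B=S'[\xi]$ contains the $u_w$, hence $W$, so its fraction field is $F\mathcal K$. It is smooth of relative dimension $0$ over $S'$. Thus $x_1,\dots,x_\rho$ is a regular system of parameters of $B_v$. ∎

*Proof of Theorem B(1).* If $v$ is trivial, take $F_0=F$. Otherwise, extend constants so that $F/K$ is separable. Choose $a_1,\dots,a_r\in F$, consisting of elements whose values form a basis of $vF\otimes\mathbb Q$ and elements whose residues form a transcendence basis of $Fv/K$. They are algebraically independent, so $r\le\operatorname{trdeg}F/K=\dim\Omega_{F/K}$.

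The differentials $d\epsilon$ with $\epsilon\in\mathfrak m_F$ span $\Omega_{F/K}$. If $da_i$ lies in the span of $da_1,\dots,da_{i-1}$, choose $d\epsilon$ outside that span and replace $a_i$ by $a_i(1+\epsilon)$. This changes neither values nor residues. Doing so for $i=1,\dots,r$ makes the $da_i$ linearly independent. The $a_i$ then extend to a separating transcendence basis, and we take $F_0=K(a_1,\dots,a_r)$. ∎

*Proof of Theorem B(2).* Apply Theorem A to $F/F_0$. We obtain finite extensions $F_1/F_0$ and $\mathcal E/F$ with $F_1\subset\mathcal E\subset T$, both Galois if $T=F^s$. We also obtain a chart $A$ of $\mathcal E$ over $O_{F_1}$, and factorizations $z=u_zc_z$ with $u_z\in A_v^\times$ and $c_z\in O_{F_1}$.

Apply Lemma 2 to $A$ and the $u_z$, obtaining $\xi$ and $C\subset O_{F_1}$. Apply Proposition 9 to the Abhyankar function field $F_1/K$, with $W$ consisting of the $c_z$ and the nonzero elements of $C$. This gives $\mathcal K$ and a chart $B_0$ of $\mathcal F_0=F_1\mathcal K$ over $\mathcal K$.

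By Lemma 2, $B=B_0[\xi]$ is a chart of $\mathcal F=\mathcal E\mathcal K$ over $B_0$. It contains the $u_z$, which are therefore units of $B_v$. The local homomorphism $(B_0)_v\to B_v$ is flat with regular closed fibre. So the regular system of parameters from Proposition 9 extends to one of $B_v$. This gives the monomial form of every $z=u_zc_z$, and
$$\dim B_v\ge\dim(B_0)_v=\dim(vF_1\otimes\mathbb Q)=\dim(vF\otimes\mathbb Q).$$
Finally, $\mathcal F\subset T\mathcal K$, and Galois extensions remain Galois after taking the compositum with $\mathcal K$. ∎

## References

[Ba] W. Baur, *On the elementary theory of pairs of real closed fields II*, J. Symbolic Logic 47 (1982), 669–679.

[dJ] A. J. de Jong, *Smoothness, semi-stability and alterations*, Publ. Math. IHÉS 83 (1996), 51–93.

[DHLY] A. Ducros, E. Hrushovski, F. Loeser, J. Ye, *Tropical functions on a skeleton*, arXiv:2210.04003.

[DL] A. Ducros, F. Loeser, *Nash structure of curves over a valued field and tame henselian rationality*, arXiv:2608.00659 (2026).

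[En] O. Endler, *Valuation Theory*, Springer, 1972.

[GMP] B. Green, M. Matignon, F. Pop, *On valued function fields I*, Manuscripta Math. 65 (1989), 357–376.

[HHM] D. Haskell, E. Hrushovski, D. Macpherson, *Definable sets in algebraically closed valued fields: elimination of imaginaries*, J. reine angew. Math. 597 (2006), 175–236.

[Ka] I. Kaplansky, *Maximal fields with valuations*, Duke Math. J. 9 (1942), 303–321.

[KK05] H. Knaf, F.-V. Kuhlmann, *Abhyankar places admit local uniformization in any characteristic*, Ann. Sci. École Norm. Sup. 38 (2005), 833–846.

[KK09] H. Knaf, F.-V. Kuhlmann, *Every place admits local uniformization in a finite extension of the function field*, Adv. Math. 221 (2009), 428–453. Numbering refers to arXiv:math/0702856.

[KPR] F.-V. Kuhlmann, M. Pank, P. Roquette, *Immediate and purely wild extensions of valued fields*, Manuscripta Math. 55 (1986), 39–67.

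[Ku10] F.-V. Kuhlmann, *Elimination of ramification I: the generalized stability theorem*, Trans. Amer. Math. Soc. 362 (2010), 5697–5727.

[Ku19] F.-V. Kuhlmann, *Elimination of ramification II: henselian rationality*, Israel J. Math. 234 (2019); arXiv:1701.05508.

[KV] F.-V. Kuhlmann, I. Vlahu, *The relative approximation degree in valued function fields*, Math. Z. 276 (2014); arXiv:1304.0200.

[Ro] A. Robinson, *Complete Theories*, North-Holland, 1956.

[St] The Stacks Project, https://stacks.math.columbia.edu.

[Te10] M. Temkin, *Stable modification of relative curves*, J. Algebraic Geom. 19 (2010), 603–677.

[Te13] M. Temkin, *Inseparable local uniformization*, J. Algebra 373 (2013), 65–119.

[Za] O. Zariski, *Local uniformization on algebraic varieties*, Ann. of Math. 41 (1940), 852–896.
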